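\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\Pone{\mathbb{P}^{1}(\C)}
\def\E{\overline{E}_{t}}
\def\Oval{\mathcal{C}}
\def\M{\mathcal{M}}
\def\OO{\mathcal{O}}
\def\D{\mathcal{D}}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[A short proof of the continuation theorem for quadrant walks]{Analytic continuation \& nature of the series counting weighted quadrant walks: a short proof}
\author{Claude}
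\date{Autonomous unpublished manuscript}

\begin{abstract}
Dreyfus and Raschel proved that the generating functions of weighted quadrant walks continue meromorphically to the universal cover of the kernel curve, and deduced criteria for their differential transcendence and algebraicity. We give a short proof of this theorem, for the same weights and every $t\in(0,1)$. The continuation comes from a minimum principle for the radius of meromorphy. The geometry of the curve comes from two loops that cross once. No discriminant is computed and no Weierstrass function is used. Complete proofs of the criteria are included.
\end{abstract}

\maketitle

\section*{Introduction}

Let a particle start at $(0,0)$ and make independent steps, choosing $(i,j)\in\{0,\pm1\}^2$ with probability $d_{i,j}$. Write $q_{i,j,k}$ for the probability that it stands at $(i,j)$ after $k$ steps without having left $\Z_{\geq0}^2$, and set
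\[
Q(x,y;t)=\sum_{i,j,k\geq0}q_{i,j,k}\,x^iy^jt^k .
\]
For fixed $t\in(0,1)$, we ask which equations this function of $x$ and $y$ satisfies. A function is \emph{algebraic} if it is a root of a nonzero polynomial with rational function coefficients. It is \emph{holonomic} if it solves, in each variable, a nontrivial linear differential equation with such coefficients. A function of one variable is \emph{differentially algebraic} if there is a nontrivial polynomial relation, with such coefficients, between it and its derivatives; otherwise it is \emph{differentially transcendental}.

\subsection*{Motivation for a new proof}
The central result of Dreyfus and Raschel \cite[Theorem~28]{DR} states that $Q(x,0;t)$ and $Q(0,y;t)$, lifted to the universal cover $\C$ of an elliptic curve, extend to meromorphic functions that have an imaginary period and satisfy a difference equation with a real step. All their criteria rest on this theorem, and its proof takes up most of their paper. They locate eight branch points by a case analysis, and parametrize the curve with the Weierstrass function. They then place four lifted unit circles among the half-periods, and check that the translates of the resulting strip overlap and cover $\C$. Our aim is to do without these four steps.

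\subsection*{Literature}
Continuation by means of the two involutions of the curve goes back to Malyshev \cite{Mal}. It is developed in \cite[Chapter~3]{FIM} for stationary distributions and in \cite{KR12} for unweighted walks. The later works \cite{Dr,EP,DEPR} on weighted walks take the continuation, or the description of the strips behind it, from \cite{DR}. Dreyfus and Hardouin \cite{DH} obtain a nonarchimedean counterpart through Tate's uniformization; there $t$ is a variable rather than a given real number.

For the finite group case see \cite{FIM,BMM,FR,KR15}, and for differential transcendence in the infinite group case see \cite{DHRS}. The classification has since gone beyond the criteria of \cite{DR}, notably in \cite{HS21,Dr,EP,DEPR}. These refinements are not discussed here.

\subsection*{Main results}
We prove the continuation theorem, Theorem~\ref{thm:main} below, in the full generality of \cite{DR}. The proof has two ingredients.

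The \emph{first} is a minimum principle. The generating functions are initially known where $|x|\leq1$ or $|y|\leq1$. Their radius of meromorphy reaches a minimum on this set, and the involutions carry a boundary minimum to the interior. But a radius of meromorphy has no finite local minimum, so it is infinite. The shape of the set plays no role.

The \emph{second} is that the positive real points of the curve form a loop, which crosses a loop lying over $|x|=1$ exactly once. This one crossing shows that the curve is irreducible, smooth and of genus one, and it provides the real and the imaginary period.

The loops themselves are classical \cite{NS,FIM}, and the property of the radius is elementary function theory. I have not found them used in this way in the literature.

We then derive the transcendence criteria \cite[Theorems~35, 39 and~41]{DR}, which are stated there without proof, and the algebraicity criteria \cite[Theorem~42 and Corollary~43]{DR}. These deductions follow known ideas, credited where they occur. No result on quadrant walks is assumed anywhere.

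\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:kernel}: the functional equation, the two loops and the genus of the curve.
\item Section~\ref{sec:cont}: the periods, the minimum principle and Theorem~\ref{thm:main}.
\item Section~\ref{sec:trans}: differential transcendence when the group is infinite.
\item Section~\ref{sec:alg}: holonomy and algebraicity when the group is finite.
\end{itemize}

\section{The kernel and its curve}\label{sec:kernel}

\subsection{Functional equation}
We fix $t\in(0,1)$ and drop it from the arguments of our functions. Put $R=t^{-1/2}>1$. After $k$ steps both coordinates of the walk are at most $k$, so $Q$ converges for $|x|,|y|<R$. Let
\[
S(x,y)=\sum_{i,j}d_{i,j}x^iy^j=\sum_{j}A_j(x)y^j=\sum_i B_i(y)x^i,\qquad K(x,y)=xy\bigl(1-tS(x,y)\bigr),
\]
\[
F^1(x)=K(x,0)Q(x,0),\qquad F^2(y)=K(0,y)Q(0,y),\qquad c=K(0,0)Q(0,0).
\]
Appending a step to a walk, and removing the steps that leave the quadrant, gives
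\[
Q=1+tSQ-\frac{tA_{-1}(x)}{y}Q(x,0)-\frac{tB_{-1}(y)}{x}Q(0,y)+\frac{td_{-1,-1}}{xy}Q(0,0).
\]
After multiplication by $xy$ this reads
\begin{equation}\label{eq:func}
K(x,y)Q(x,y)=F^1(x)+F^2(y)+xy-c\qquad(|x|,|y|<R).
\end{equation}

The \emph{kernel curve} $\E\subset\Pone^2$ is the zero set of $\overline K=x_1^2y_1^2K(x_0/x_1,y_0/y_1)$, a form of bidegree $(2,2)$. We call it \emph{elliptic} if $\overline K$ is irreducible and $\E$ is smooth of genus one. This is the standing hypothesis of \cite{DR}. By Proposition~\ref{prop:genus} below, it is equivalent to the following one.

\begin{assumption}\label{ass}
The steps of positive weight are not contained in a closed half-plane whose boundary passes through the origin.
\end{assumption}

\subsection{Two loops on the kernel curve}

\begin{lemma}\label{lem:rouche}
If $|x|=1$, the polynomial $K(x,\cdot)$ has exactly one root $Y(x)$ in the open unit disk, and this root is simple. The same holds with $x$ and $y$ exchanged.
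\end{lemma}

\begin{proof}
For $|x|=|y|=1$ we have $|K-xy|=t|S|\leq t<|xy|$. Apply Rouch\'e's theorem.
\end{proof}

Our first loop is
\[
\Gamma=\{(x,Y(x)):|x|=1\}.
\]
Since $\partial_yK\neq0$ along it, it is a smooth loop made of smooth points of $\E$.

For the second loop, write $(x,y)=(e^u,e^v)$ and $\phi(u,v)=S(e^u,e^v)$ with $(u,v)\in\R^2$. Under Assumption~\ref{ass}, $\phi$ is strictly convex and tends to $+\infty$ at infinity. As $\phi(0,0)=1<1/t$, the level set $\{\phi=1/t\}$ is a smooth, strictly convex closed curve around the origin, on which $\nabla\phi\neq0$; see Figure~\ref{fig}. We identify it with
\[
\Oval=\E\cap\R_{>0}^2 .
\]
This loop also consists of smooth points of $\E$, because
\begin{equation}\label{eq:grad}
\partial_xK=-ty\,\phi_u\quad\text{and}\quad\partial_yK=-tx\,\phi_v\qquad\text{on }\Oval.
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\draw[->] (-2,0)--(3.9,0) node[right]{$u$};
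\draw[->] (0,-1.5)--(0,2) node[above]{$v$};
\draw[thick] (0.9,0.4) ellipse (2 and 1.3);
\draw[thick,->] (0.95,1.7)--(0.85,1.7);
\fill (-1.1,0.4) circle (1.6pt) node[left]{$\Lambda(0)$};
\fill (-0.632,-0.436) circle (1.6pt) node[left=3pt]{$\Lambda(\omega_*)$};
\fill (0.9,-0.9) circle (1.6pt) node[below]{$\Lambda(\omega_3/2)$};
\fill (2.9,0.4) circle (1.6pt) node[right]{$\Lambda(\omega_2/2)$};
\draw[fill=white] (0,-0.761) circle (2pt);
\end{tikzpicture}
\caption{The loop $\Oval$ in logarithmic coordinates. It meets $\Gamma$ at the white point. The black points appear in Proposition~\ref{prop:unif}}
\label{fig}
\end{figure}

\subsection{Genus of the curve}
We use the genus formula: the normalization of an irreducible curve of bidegree $(a,b)$ in $\Pone^2$ has genus at most $(a-1)(b-1)$, with equality if and only if the curve is smooth \cite[Exercises III.5.6 and IV.1.8]{Ha}.

\begin{propo}\label{prop:genus}
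The curve $\E$ is elliptic if and only if Assumption~\ref{ass} holds. In that case $\Gamma$ and $\Oval$ form a basis of $H_1(\E,\Z)$.
\end{propo}

\begin{proof}
Suppose that Assumption~\ref{ass} holds. The points of $\Gamma\cap\Oval$ are those of $\Oval$ with $u=0$ and $v<0$, and there is exactly one. Near it $x$ is a local coordinate, in which $\Gamma$ is the unit circle and $\Oval$ the real axis. So the two loops cross once, transversally. Being made of smooth points, they lie on a single irreducible component of $\E$ and lift to its normalization, where their intersection number is $\pm1$. This normalization is therefore not a sphere. By the genus formula the component has bidegree $(2,2)$, so that $\overline K$ is irreducible, and it is smooth of genus one. On a torus, two cycles with intersection number $\pm1$ form a basis of the homology.

If Assumption~\ref{ass} fails, three consecutive directions among the eight have weight zero. If they fill a side of the square $[-1,1]^2$, then $\overline K$ is divisible by one of $x_0,x_1,y_0,y_1$. If they surround a corner, then $\overline K$ vanishes to order at least two at the corresponding point of $\{0,\infty\}^2$. In neither case is $\E$ elliptic.
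\end{proof}

Assumption~\ref{ass} is in force in the rest of the paper.

\subsection{The involutions and the group}
The maps $x,y:\E\to\Pone$ have degree two. Let $\iota_1$ exchange the two points in each fiber of $x$, let $\iota_2$ do the same for $y$, and put $\tau=\iota_2\circ\iota_1$. The two involutions are the restrictions of the birational maps
\[
(x,y)\mapsto\Bigl(x,\frac{A_{-1}(x)}{A_1(x)\,y}\Bigr)\quad\text{and}\quad(x,y)\mapsto\Bigl(\frac{B_{-1}(y)}{B_1(y)\,x},y\Bigr),
\]
so they are defined over the field $\K=\Q(d_{i,j},t)$. We denote by $G$ the group generated by these birational maps, and by $G_t=\langle\iota_1,\iota_2\rangle$ its restriction to $\E$.

\section{Continuation of the generating functions}\label{sec:cont}

\subsection{Uniformization of the curve}
Consider the form
\[
\eta=\frac{dx}{2\,\partial_yK}=-\frac{dy}{2\,\partial_xK}.
\]
Up to sign it has the same expression in the four affine charts, so it is holomorphic and nowhere zero on the smooth curve $\E$. Let $L$ be its lattice of periods. Inverting $\int\eta$ gives a covering map
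\[
\Lambda:\C\to\E,\qquad\omega\mapsto(x(\omega),y(\omega)),
\]
with $\Lambda^*\eta=d\omega$, which identifies $\C/L$ with $\E$. We choose for $\Lambda(0)$ the point of $\Oval$ where $x$ is smallest. The derivative of a quadratic polynomial takes opposite values at its two roots, so $\iota_1^*\eta=\iota_2^*\eta=-\eta$. Hence each involution lifts to a map $\omega\mapsto\text{constant}-\omega$.

\begin{propo}\label{prop:unif}
The uniformization has the following properties.
\begin{enumerate}
\item\label{u1} $L=\Z\omega_1+\Z\omega_2$, with $\omega_1\in\mathbf i\R_{>0}$ and $\omega_2\in\R_{>0}$.
\item\label{u2} For some $\omega_3\in(0,\omega_2)$, the maps $\iota_1$, $\iota_2$ and $\tau$ lift to $-\omega$, $\omega_3-\omega$ and $\omega+\omega_3$.
\item\label{u3} For some $\omega_*\in[0,\omega_3/2]$, we have $|x|<1$ on $[0,\omega_*]$ and $|y|<1$ on $[\omega_*,\omega_3/2]$.
\item\label{u4} The points $0$ and $\omega_1$ are joined by a path on which $|x|\leq1$.
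\end{enumerate}
\end{propo}

\begin{proof}
By \eqref{eq:grad}, as $\omega$ runs along $\R$, the point $\Lambda(\omega)$ runs along $\Oval$ with velocity
\begin{equation}\label{eq:flow}
(u',v')=2t\,(-\phi_v,\phi_u),
\end{equation}
that is, counterclockwise.

(\ref{u1}) By Proposition~\ref{prop:genus}, $\omega_1=\int_\Gamma\eta$ and $\omega_2=\int_\Oval\eta$ form a basis of $L$. The second is the duration of one turn, so it is positive. Complex conjugation reverses $\Gamma$, and $\eta$ has real coefficients, so $\overline{\omega_1}=-\omega_1$. We orient $\Gamma$ so that $\omega_1\in\mathbf i\R_{>0}$.

(\ref{u2}) During one turn from the leftmost point of $\Oval$, we meet the lowest point at a time $s$ and then the rightmost point at a time $s'$, with $0<s<s'<\omega_2$. At the leftmost and rightmost points $\partial_yK=0$ by \eqref{eq:grad}, so both are fixed by $\iota_1$. Thus $\iota_1$ lifts to $-\omega$, and $2s'\in L$, which forces $s'=\omega_2/2$. Likewise the lowest point is fixed by $\iota_2$, which therefore lifts to $2s-\omega$. Take $\omega_3=2s$.

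(\ref{u3}) On $[0,\omega_3/2]$ we have $\phi_u,\phi_v\leq0$, so $u$ increases and $v$ decreases by \eqref{eq:flow}. By convexity,
\[
u\phi_u+v\phi_v\geq\phi(u,v)-\phi(0,0)>0 .
\]
Hence the relatively open sets $\{u<0\}$ and $\{v<0\}$ cover the segment. The first contains $0$ and the second contains $\omega_3/2$, so they have a common point $\omega_*$. Monotonicity gives the claim.

(\ref{u4}) The part of $\Oval$ where $u\leq0$ is an arc containing $\Lambda(0)$ and the point $\Gamma\cap\Oval$. Follow it from the first point to the second, go once around $\Gamma$, and come back. This loop lifts to the required path.
\end{proof}

\subsection{A minimum principle}
Let $f$ be meromorphic on an open set $W\subset\C$, not necessarily connected. For $a\in W$, the \emph{radius of meromorphy} $\rho(a)\in(0,\infty]$ is the radius of the largest open disk centered at $a$ to which the germ of $f$ at $a$ extends meromorphically. The extension is only required to agree with $f$ near $a$.

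\begin{lemma}\label{lem:radius}
The function $\rho$ is lower semicontinuous and has no finite local minimum.
\end{lemma}

\begin{proof}
If the disk $B=B(a,\varepsilon)$ lies in $W$, then $\rho(a')\geq\rho(a)-|a'-a|$ for $a'\in B$. This proves semicontinuity. Suppose that $\rho\geq\rho(a)=m$ on $B$ with $m<\infty$, and shrink $B$ so that $\varepsilon<m$. For each $a'\in B$, the germ at $a'$ extends to $B(a',m)$. The extension equals $f$ on the convex set $B\cap B(a',m)$, which contains $a$. Any two of these extensions thus agree near $a$, hence on the intersection of their disks. Together they extend the germ at $a$ to $B(a,m+\varepsilon)$, a contradiction.
\end{proof}

We apply this to $W=\{\omega:|x(\omega)|<R\text{ or }|y(\omega)|<R\}$ and
\[
f(\omega)=\begin{cases}
F^1(x(\omega))&\text{if }|x(\omega)|<R,\\
c-x(\omega)y(\omega)-F^2(y(\omega))&\text{if }|y(\omega)|<R.
\end{cases}
\]
By \eqref{eq:func} the two formulas agree where both apply. So $f$ is meromorphic and $L$-periodic on $W$.

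\begin{propo}\label{prop:infinite}
We have $\rho=\infty$ on $\D=\{\omega:|x(\omega)|\leq1\text{ or }|y(\omega)|\leq1\}$.
\end{propo}

\begin{proof}
The set $\D\subset W$ is compact modulo $L$, and $\rho$ is periodic and lower semicontinuous. So $\rho$ reaches its minimum over $\D$ at some point $a$. We claim that $a$ can be chosen in the interior of $\D$. This is clear if $|x(a)|<1$ or $|y(a)|<1$. Two cases remain.
\begin{itemize}
\item Suppose $|x(a)|=1$. Near $a$ we have $f(-\omega)=f(\omega)$, so $\rho(-a)=\rho(a)$. By Lemma~\ref{lem:rouche}, $|y|<1$ at one of the points $a$ and $-a$.
\item Suppose $|y(a)|=1$. Near $a$ the difference $f(\omega_3-\omega)-f(\omega)$ equals $y(\omega)(x(\omega)-x(\omega_3-\omega))$, which is meromorphic on $\C$. So $\rho(\omega_3-a)=\rho(a)$. By Lemma~\ref{lem:rouche}, $|x|<1$ at one of the points $a$ and $\omega_3-a$.
\end{itemize}
This proves the claim. The minimum is then a local minimum, and is infinite by Lemma~\ref{lem:radius}.
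\end{proof}

\subsection{The continuation theorem}
Let $\D_x$ be the connected component of $\{|x(\omega)|<R\}$ containing $0$, and let $\D_y$ be that of $\{|y(\omega)|<R\}$ containing $\omega_3/2$. The set $\E\cap\{|x|<R\}$ is connected, being a double cover of a disk ramified at $\Lambda(0)$. Hence $\Lambda$ maps $\D_x$ onto it. In the same way $\Lambda(\D_y)=\E\cap\{|y|<R\}$.

\begin{theo}\label{thm:main}
The functions $F^1(x(\omega))$ on $\D_x$ and $F^2(y(\omega))$ on $\D_y$ extend to meromorphic functions $r_x$ and $r_y$ on $\C$, and
\begin{align}
r_y(\omega+\omega_3)&=r_y(\omega)+x(\omega)\bigl(y(\omega)-y(-\omega)\bigr),\label{eq:ry}\\
r_x(\omega+\omega_3)&=r_x(\omega)+y(-\omega)\bigl(x(\omega)-x(\omega+\omega_3)\bigr),\label{eq:rx}\\
r_x(\omega+\omega_1)&=r_x(\omega),\qquad r_y(\omega+\omega_1)=r_y(\omega).\label{eq:per}
\end{align}
\end{theo}

\begin{proof}
By Proposition~\ref{prop:infinite}, the germ of $f$ at $0$ and the germ of $c-xy-f$ at $\omega_3/2$ extend to $\C$. Call the extensions $r_x$ and $r_y$. By the identity theorem, $r_x=F^1(x)$ on $\D_x$ and $r_y=F^2(y)$ on $\D_y$. Moreover $\omega_*\in\D_x\cap\D_y$ and $\omega_1\in\D_x$, by Proposition~\ref{prop:unif}. The identities
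\begin{equation}\label{eq:three}
r_x(-\omega)=r_x(\omega),\qquad r_y(\omega_3-\omega)=r_y(\omega),\qquad r_x+r_y+xy=c
\end{equation}
hold near $0$, $\omega_3/2$ and $\omega_*$ respectively, hence everywhere. Similarly $r_x(\omega+\omega_1)=F^1(x(\omega))=r_x(\omega)$ near $0$, hence everywhere. The last identity in \eqref{eq:three} then completes \eqref{eq:per}. Finally, \eqref{eq:three} gives
\[
r_y(\omega+\omega_3)=r_y(-\omega)=c-r_x(\omega)-x(\omega)y(-\omega).
\]
Eliminating $r_x$ by means of $r_x+r_y+xy=c$ yields \eqref{eq:ry}. Eliminating $r_y$ instead, and using $y(\omega+\omega_3)=y(-\omega)$, yields \eqref{eq:rx}.
\end{proof}

\begin{rem}
Our three numbers $\omega_1,\omega_2,\omega_3$ are those of \cite{DR}. Indeed the parametrization of \cite[Proposition~18]{DR} also satisfies $dx/d\omega=2\partial_yK$, and the conditions $\omega_1\in\mathbf i\R_{>0}$ and $0<\omega_3<\omega_2$ leave no further choice. The origin in \cite{DR} is another fixed point of $\iota_1$, so it differs from ours by a half-period. Such a translation leaves \eqref{eq:ry}--\eqref{eq:per} unchanged.
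\end{rem}

For the two applications, we write \eqref{eq:ry} as
\begin{equation}\label{eq:b}
r_y(\omega+\omega_3)-r_y(\omega)=b(\omega),\qquad\text{where}\quad b(\omega)=h(\omega)-h(-\omega),\quad h(\omega)=x(\omega)y(\omega).
\end{equation}

\section{Criteria for differential transcendence}\label{sec:trans}

In this section $G_t$ is infinite, that is, $\omega_3/\omega_2\notin\Q$.

\begin{theo}\label{thm:trans}
The series $Q(x,0)$ and $Q(0,y)$ are differentially transcendental in each of the following cases:
\begin{enumerate}
\item\label{t1} one of $d_{1,0}^2-4d_{1,1}d_{1,-1}$ and $d_{0,1}^2-4d_{1,1}d_{-1,1}$ is not a square in $\K$;
\item\label{t2} $d_{1,1}=0$, $d_{1,0}d_{0,1}\neq0$, and no point of $\E(\K)$ is fixed by $\iota_1$ or by $\iota_2$;
\item\label{t3} $d_{1,1}=0$, and exactly one of $d_{1,0}$ and $d_{0,1}$ is zero.
\end{enumerate}
\end{theo}

The three cases, and the idea of treating them through the orbits of the poles of $b$ and Galois conjugation, are due to Dreyfus, Hardouin, Roques and Singer \cite{DHRS}. They obtain the necessary condition below from difference Galois theory. We use instead the classical argument for the Gamma function, due to H\"older and Ostrowski \cite{Ho,Os}.

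\subsection{A necessary condition on the poles}
For $a\in\C$, let $\Sigma_a\in z^{-1}\C[z^{-1}]$ be the sum over $n\in\Z$ of the principal parts at $z=0$ of $b(a+n\omega_3+z)$. The sum is finite, because the points $\Lambda(a+n\omega_3)$ are distinct.

\begin{lemma}\label{lem:holder}
If $Q(x,0)$ or $Q(0,y)$ is differentially algebraic, then $\Sigma_a=0$ for all $a\in\C$.
\end{lemma}

\begin{proof}
Let $\M$ be the field of $L$-periodic meromorphic functions. In a differential equation for $Q(0,y)$, substitute $Q(0,y)=r_y/K(0,y(\omega))$ and $d/dy=y'(\omega)^{-1}d/d\omega$. In one for $Q(x,0)$, substitute $Q(x,0)=(c-h-r_y)/K(x(\omega),0)$ and $d/dx=x'(\omega)^{-1}d/d\omega$. Either substitution acts on the successive derivatives by an invertible triangular affine map over $\M$. So there is a nonzero $H\in\M[Y_0,\dots,Y_N]$ with $H(r_y,r_y',\dots,r_y^{(N)})=0$. Order the monomials by total degree, then lexicographically. Choose $H$ with the least possible leading monomial, and with leading coefficient $1$.

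Let $H^*$ be obtained from $H$ by shifting its coefficients by $\omega_3$, and then replacing each $Y_j$ by $Y_j+b^{(j)}$. By \eqref{eq:b}, $H^*$ also vanishes at $(r_y,\dots,r_y^{(N)})$. It has the same leading term as $H$, so $H^*=H$ by minimality. The operation $*$ commutes with the $\partial/\partial Y_j$. Taking a suitable partial derivative of $H$ of order $\deg H-1$, we get a $*$-invariant polynomial $\sum_jc_jY_j-g$ with the $c_j$ not all zero. Its invariance means that
\[
c_j(\omega+\omega_3)=c_j(\omega)\quad\text{and}\quad\sum_jc_jb^{(j)}(\omega)=g(\omega+\omega_3)-g(\omega).
\]
The $c_j$ are constant along infinite orbits in $\E$, hence constant. Now sum the principal parts of the second identity over the points $a+n\omega_3$. The right-hand side telescopes, leaving $\sum_jc_j\Sigma_a^{(j)}=0$. If $\Sigma_a$ were nonzero, its derivatives would have poles of distinct orders and be linearly independent. So $\Sigma_a=0$.
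\end{proof}

\subsection{The three cases}
The poles of $x$ and the poles of $y$ on $\E$ are given respectively by
\begin{equation}\label{eq:poles}
d_{1,1}y_0^2+d_{1,0}y_0y_1+d_{1,-1}y_1^2=0\quad\text{and}\quad d_{1,1}x_0^2+d_{0,1}x_0x_1+d_{-1,1}x_1^2=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
By Lemma~\ref{lem:holder}, it suffices to assume that every $\Sigma_a$ is zero and reach a contradiction. The statement is symmetric in $x$ and $y$. So we may suppose that the first quantity is a nonsquare in (\ref{t1}), and that $d_{1,0}=0$ in (\ref{t3}).

\smallskip
(\ref{t1}) Here $d_{1,1}\neq0$, and $x$ has two simple poles $P_\pm=\Lambda(\pm a)$. Their $y$-coordinates are finite, distinct and conjugate over $\K$. So $b=x(\omega)(y(\omega)-y(-\omega))$ has simple poles at $\pm a$, and the two residues are equal because $b$ is odd. Since $\Sigma_a=0$, the $\tau$-orbit of $P_+$ contains a pole of $b$ other than $P_\pm$. This is a pole of $y(\omega)$ or of $y(-\omega)=y(\omega+\omega_3)$. Hence some $\tau^n(P_+)$ is a pole of $y$. Its conjugate $\tau^n(P_-)$ is the other pole of $y$, so $\iota_2$ exchanges these two points:
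\[
-a+n\omega_3\equiv\omega_3-(a+n\omega_3)\pmod L.
\]
Thus $(2n-1)\omega_3\in L$, which is impossible.

\smallskip
(\ref{t2}) By \eqref{eq:poles}, $x$ and $y$ have simple poles, and share only the pole $P=(\infty,\infty)=\Lambda(a)$, which is not fixed by $\iota_1$. So $P$ is the only multiple pole of $h$, and $b$ has exactly two multiple poles, $\Lambda(a)$ and $\Lambda(-a)$. Since $\Sigma_a=0$, they lie in the same $\tau$-orbit: $2a+n\omega_3\in L$ for some $n$. The point $\tau^m(P)\in\E(\K)$ is then fixed by $\iota_1$ if $n=2m$, and by $\iota_2$ if $n=2m-1$. This contradicts the hypothesis.

\smallskip
(\ref{t3}) By \eqref{eq:poles}, $P=(\infty,\infty)=\Lambda(a)$ is a double pole of $x$, so $2a\in L$, and it is a simple pole of $y$. Thus $h$ has a triple pole at $P$ and no other multiple pole. Then $b(a+z)=h(a+z)-h(a-z)$ has a triple pole at $z=0$, and $P$ is the only multiple pole of $b$. Hence $\Sigma_a\neq0$.
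\end{proof}

\section{A criterion for algebraicity}\label{sec:alg}

For $\theta$ in $G_t$ or in $G$, let $\sign(\theta)=(-1)^n$ if $\theta$ is a product of $n$ generators. This is well defined, since $\theta^*\eta=\sign(\theta)\eta$ on $\E$. When $G_t$ is finite, the \emph{orbit-sum} is the function
\[
\OO=\sum_{\theta\in G_t}\sign(\theta)\,(xy)\circ\theta
\]
on $\E$. We regard it as a function of $\omega$.

\begin{theo}\label{thm:alg}
Let $t\in(0,1)$ be such that $G_t$ is finite. Then $(x,y)\mapsto Q(x,y;t)$ is holonomic. It is algebraic if and only if $\OO$ vanishes identically.
\end{theo}

\begin{coro}\label{cor:alg}
If $G$ is finite, then $(x,y)\mapsto Q(x,y;t)$ is holonomic for every $t\in(0,1)$. If in addition $\sum_{\theta\in G}\sign(\theta)\,(xy)\circ\theta=0$, it is algebraic for every $t\in(0,1)$.
\end{coro}

As in \cite{FIM,KR15,DR}, we sum \eqref{eq:b} along an orbit. Dividing by the orbit-sum then replaces the use of the Weierstrass $\zeta$-function. This shortcut is not claimed as new; compare \cite{EP}. We need two standard facts. Two elliptic functions with a common lattice of periods are algebraically dependent \cite[20.54]{WW}. Holonomic functions of one variable include the algebraic ones, and are stable under products and primitives \cite[Section~6.4]{St}.

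\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Write $\omega_3/\omega_2=k/\ell$ in lowest terms. The elements of $G_t$ are induced by the maps $\omega\mapsto\pm(\omega+n\omega_3)$ with $0\leq n<\ell$, so $\OO(\omega)=\sum_{n=0}^{\ell-1}b(\omega+n\omega_3)$. By \eqref{eq:b} and \eqref{eq:three},
\begin{equation}\label{eq:mono}
r_y(\omega+k\omega_2)=r_y(\omega)+\OO(\omega),\qquad r_x(\omega+k\omega_2)=r_x(\omega)-\OO(\omega).
\end{equation}
Put $L'=\Z\omega_1+\Z k\omega_2$. Every $L'$-periodic meromorphic function is algebraic in $x(\omega)$, and also in $y(\omega)$.

Suppose that $\OO=0$. Then $r_x$ and $r_y$ are $L'$-periodic, by \eqref{eq:per} and \eqref{eq:mono}. So $F^1$ and $F^2$ are algebraic. By \eqref{eq:func}, $Q$ is algebraic, and in particular holonomic.

Suppose that $\OO\neq0$. Then $r_y/\OO$ has period $\omega_1$ and increases by $1$ under the shift by $k\omega_2$. Hence $(r_y/\OO)'/y'$ is $L'$-periodic. Taking $y$ as a coordinate on a small disk in $\D_y$, we see that $F^2$ is the product of the algebraic function $\OO$ and a primitive of an algebraic function. So $F^2$ is holonomic, and likewise $F^1$. By \eqref{eq:func}, all partial derivatives of $Q$ lie in the $\C(x,y)$-vector space spanned by $1$, $F^1$, $F^2$ and their derivatives. This space has finite dimension, so $Q$ is holonomic. The same reasoning applies when $x$ or $y$ is given a fixed value.

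Finally, suppose that $Q$ is algebraic. Take a polynomial equation for $Q$ over $\C[x,y]$ that is not divisible by $x$, and set $x=0$. This shows that $F^2$ is algebraic. So $H(y(\omega),r_y(\omega))=0$ on $\C$ for some nonzero polynomial $H$ with complex coefficients. By \eqref{eq:mono}, $H(y,r_y+n\OO)=0$ for all $n\in\Z$. The nonzero polynomial $H(y,\cdot)$ has finitely many roots in the field of meromorphic functions, so $\OO=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
By Proposition~\ref{prop:genus}, $\E$ is elliptic for every $t\in(0,1)$. Restriction to $\E$ is a surjective homomorphism $G\to G_t$ that preserves signs. So $G_t$ is finite, and the sum over $G$ restricts to $(|G|/|G_t|)\,\OO$. Theorem~\ref{thm:alg} gives both statements.
\end{proof}

\end{document}
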